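\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{chngcntr}
\counterwithout{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\UV}{{\rm UV}}
\newcommand{\IR}{{\rm IR}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Quantum field theories with RG flow give \\ cosmologies with time-dependent scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Cosmologies with time-dependent scalars have been argued to be analogous to holographic RG flows. We prove that an RG flow implies the existence of such cosmologies in the same gravitational effective theory, to all orders in the scalar potential. If the flow reaches its IR fixed point along an operator of dimension $\Delta_\IR>3j+3$, there is a flat time-symmetric cosmology with matter whose scalar is frozen at the big bang and then crosses the minimum of the potential exactly $j$ times before the recollapse. The threshold is sharp. Under simple further conditions the Euclidean continuation is an AdS wormhole, and for an open set of potentials the solution accelerates after its matter-dominated era. Conversely, for any number of scalars, a wormhole cosmology with time-dependent scalars requires the potential to drop below its UV value. If such a cosmology accelerates, the mean value of $V'/V$ obeys explicit upper and lower bounds.}

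\keywords{}

\begin{document}

\notoc
\maketitle
\newpage

\section*{Introduction}

If the dark energy is the potential energy of a scalar field that evolves over a Hubble time, the potential should satisfy
\be
\label{Vcond}
\frac{1}{V}\frac{dV}{d\phi}={\cal O}(1)
\ee
in Planck units. Van Raamsdonk \cite{VR} argued that this is natural in gravitational effective theories with a holographic dual, provided that the dual CFT has scalar operators with dimensions of order one. He also observed that solutions with varying scalars are generic among the geometries dual to quantum field theory vacua, where they describe RG flows, and suggested by analogy that the same is true in cosmology.

That argument leaves two questions open. It keeps only the quadratic term of the potential, while (\ref{Vcond}) concerns Planckian field ranges over which all terms can matter. Also, the solutions it considers are not cosmologies. We would like to know whether field theory data guarantee an actual cosmology with a standard early history and a scalar that varies on cosmological time scales.

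A natural setting for these questions is the class of time-symmetric cosmologies whose Euclidean continuations are AdS wormholes \cite{MM,Vacuum}. Antonini et al.\ \cite{PRL,JCAP} showed numerically that these can accelerate in an open region of parameter space, without imposing a standard early history. They also gave examples with standard radiation and matter eras that closely match $\Lambda$CDM, but obtained these by tuning the potential. Observational aspects were studied in \cite{VRW1,VRW2}, and related wormholes leading to inflation in \cite{Menagerie,LL}. We are not aware of a general existence criterion for solutions with a standard big bang.

In this note, we give such a criterion. It involves the dimension of the irrelevant operator along which an RG flow reaches its endpoint, and it holds for arbitrary higher order terms in the potential, subject to a growth condition (Theorem 1). We then exhibit an open set of potentials for which the resulting cosmology accelerates (Theorem 2). Finally, we prove a converse that gives a quantitative version of (\ref{Vcond}) for any number of fields (Theorem 3).\footnote{The proof of Theorem 1 is a shooting argument that counts nodes, a standard method for nonlinear radial equations \cite{MTW}. The closest physical analogue we know is the counting of oscillating de Sitter bounces by the curvature of the potential \cite{HW}. Conditions at both ends of a cosmological history have also been used to select linear perturbations \cite{Lasenby}. Here the main point is to control the nonlinear solution all the way to the singularity.}

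\paragraph{Holographic cosmologies}

We set $8\pi G/3=1$ and rescale the canonical scalar to $\sigma=3\phi/\sqrt2$, which is $\sqrt{3/2}\,\phi$ in units of the reduced Planck mass. We write $V'=dV/d\sigma$ and $v=\dot\sigma/3$, so that the scalar energy density is $\rho_\phi=v^2+V$. A flat FLRW solution with matter and radiation, of total density $\rho$ and pressure $P$, obeys
\be
\label{eom}
H^2=v^2+V+\rho\,,\qquad \dot v=-3Hv-\tfrac32V'\,,\qquad \dot H=-3v^2-\tfrac32(\rho+P)\,.
\ee
It follows that
\be
\label{acc}
\dot\rho_\phi=-6Hv^2\,,\qquad \ddot a/a=V-2v^2-\tfrac12(\rho+3P)\,.
\ee

A critical point with $V=-1/L^2$ corresponds to a CFT whose sphere free energy $F$ is proportional to $L^2$. The scalar is dual to an operator whose dimension satisfies $\Delta(\Delta-3)=\frac92L^2V''$. An RG flow is described by a domain wall running from one such point down the potential to another \cite{FGPW}. We will say that $V$ is an {\it RG flow potential} if it is $C^2$, bounded below, and has the following two properties.
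\begin{itemize}
\item There are critical points at $\sigma=0$ and $\sigma=\sigma_\IR>0$, with values $-1/L_\UV^2$ and $-1/L_\IR^2$. We have $V'<0$ between them, and the dimension at $\sigma_\IR$ is $\Delta_\IR>3$.
\item $|V'|\le Ce^{\kappa|\sigma|}$ for some $0<\kappa<1$. This allows any polynomial growth.
\end{itemize}

A time-symmetric solution is specified by the value $\sigma_0$ of the scalar at the turnaround $t=0$. There we set $a=1$ and $H=v=0$, so that
\be
\rho=\rho_0\left[(1-f)a^{-3}+fa^{-4}\right],\qquad \rho_0=-V(\sigma_0)\,.
\ee
The radiation fraction $f\in[0,1]$ is held fixed, and we refer to $f=0$ as dust. We use three definitions.
\begin{itemize}
\item A solution is {\it regular} if $\sigma$ has a finite limit at the big bang and $v\to0$ there. The dark energy then starts out as a constant, and the early universe is dominated by radiation or matter in the usual way.
\item A {\it node} is a time between the big bang and the turnaround at which $\sigma=\sigma_\IR$.
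\item A solution is {\it holographic} if, under the Euclidean evolution of its data at $t=0$, the scale factor increases to infinity while the scalar comes to rest at the UV critical point. This is the wormhole condition of \cite{PRL,JCAP}.
\end{itemize}

Let $t_\IR$ be the time from the big bang to the turnaround for the solution with constant $\sigma=\sigma_\IR$. That solution has $-\dot H=\frac32(1+P/\rho)(H^2+1/L_\IR^2)$. Thus $t_\IR=\pi L_\IR/3$ for dust, and $t_\IR\ge\pi L_\IR/4$ for any $f$. We define
\be
\Delta_j=\frac32+\Big(j+\frac12\Big)\frac{\pi L_\IR}{t_\IR}\,,
\ee
which equals $3j+3$ for dust and is never larger than $4j+\frac72$.

\medskip
\noindent{\bf Theorem 1.} {\it Let $V$ be an RG flow potential and let $j\ge1$ be an integer.

(i) If $\Delta_\IR>\Delta_j$, there is a regular time-symmetric cosmology with $0<\sigma_0<\sigma_\IR$ and exactly $j$ nodes.

(ii) This cosmology is holographic if $V$ is even and either $F_\UV/F_\IR\le2$, or $|V'|<|V|$ on $[0,\sigma_\IR]$.

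(iii) For dust, the threshold is sharp: for any $3<\Delta<3j+3$ there is an RG flow potential with $\Delta_\IR=\Delta$ that has no nonconstant regular time-symmetric solution with $j$ or more nodes.}
\medskip

For dust, an RG flow thus gives at least $\lceil\Delta_\IR/3\rceil-2$ distinct cosmologies in which the scalar starts out frozen and later thaws. The solution labelled by $j$ crosses the minimum $2j$ times in the lifetime of the universe. This is a nonlinear version of the relation between operator dimensions and cosmological time scales proposed in \cite{VR}.

\paragraph{Approaching the singularity}

We study the contracting phase $t>0$, which is the mirror image of the expanding phase. Define
\be
h=-H\,,\qquad N=-\ln a\,,\qquad \xi=\sigma-\sigma_\IR\,,\qquad \Pi=a^3v\,.
\ee
From (\ref{eom}), $\dot h>0$ and $dh^2/dN=6v^2+3(\rho+P)\ge d\rho/dN$. Therefore
\be
\label{hlow}
h^2\ge\rho-\rho_0\ge\rho_0(e^{3N}-1)\,.
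\ee
Since $v^2\le h^2-\inf V$, the quantity $h^2$ grows at most exponentially in $N$. The solution thus exists for all $N$, and by (\ref{hlow}) it reaches $N=\infty$ in finite time.

In what follows, constants $C$ are independent of $\sigma_0\in[0,\sigma_\IR]$. We have $\rho_0\ge1/L_\UV^2$ on this interval, so there is a single $N_0>0$ beyond which $V+\rho\ge0$ for all of these solutions. For $N\ge N_0$ we then have $|v|\le h$ and $|d\xi/dN|\le3$, so $|\xi|\le C+3N$. The assumptions on the potential give $|V'|\le C|\xi|e^{\kappa|\xi|}$. Inserting these bounds and (\ref{hlow}) into
\be
\frac{d\xi}{dN}=\frac{3\Pi e^{3N}}{h}\,,\qquad \frac{d\Pi}{dN}=-\frac{3e^{-3N}V'}{2h}\,,
\ee
we find for $N\ge N_0$ that
\be
\label{est}
\Big|\frac{d\xi}{dN}\Big|\le C|\Pi|e^{3N/2}\,,\qquad \Big|\frac{d\Pi}{dN}\Big|\le C|\xi|e^{(3\kappa-9/2)N}\,.
\ee
The second bound is integrable uniformly in $\sigma_0$. Hence $\Pi$ has a limit $\Pi_\infty$ at the singularity, and $\Pi_\infty$ is a continuous function of $\sigma_0$.

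For a nonconstant solution, all nodes are simple zeros of $\xi$, because $\xi=v=0$ at one time implies $\xi\equiv0$. We need three further facts.

\medskip
(a) {\it If $\Pi_\infty=0$, the solution is regular.} Integrating (\ref{est}) from infinity gives $|\Pi|\le CNe^{(3\kappa-9/2)N}$. Then $|d\xi/dN|\le CNe^{-3(1-\kappa)N}$, so $\xi$ converges and $V'$ stays bounded. Since $h$ is increasing, a second integration gives $|\Pi|\le Ce^{-3N}/h$. Thus $|v|\le C/h\to0$.

\medskip
(b) {\it If $\Pi_\infty\ne0$, then $\xi$ diverges with the sign of $\Pi_\infty$.} At large $N$, $\xi$ moves monotonically in this direction. If it stayed bounded, $v^2\sim\Pi_\infty^2e^{6N}$ would dominate $V+\rho$. This would give $|d\xi/dN|\to3$, a contradiction.

\medskip
(c) {\it There is an $N_1\geq N_0$, independent of $\sigma_0$, such that a node at $N\ge N_1$ is the last one. For such a node, $\Pi_\infty$ is nonzero and has the sign of $\Pi$ at the node.} Let $\Pi_*\ne0$ be the value at the node. As long as $|\Pi|\le2|\Pi_*|$, the first bound in (\ref{est}) gives $|\xi|\le C|\Pi_*|e^{3N/2}$. The second then gives
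\be
|\Pi-\Pi_*|\le C|\Pi_*|\int_{N_1}^\infty e^{-3(1-\kappa)N}dN\,.
\ee
We choose $N_1$ so that the right side is at most $|\Pi_*|/2$. By continuity, the estimate then holds for all later $N$. So $\Pi$ keeps its sign, and $\xi$ cannot return to zero.

\paragraph{Solutions}

We can now prove part (i) of the theorem. For $0<\sigma_0<\sigma_\IR$, let $Z(\sigma_0)$ be the number of nodes. This is finite by (c).

As $\sigma_0\to0$, the solution approaches the constant solution $\sigma=0$ on $0\le N\le N_1$, so it has no node there. By (c), $Z\le1$ near the UV fixed point.

As $\sigma_0\to\sigma_\IR$, the ratio $\xi(t)/\xi(0)$ converges in $C^1$ on compact subsets of $[0,t_\IR)$ to the solution $\eta$ of the linearized equation around the IR fixed point. Using (\ref{eom}), we find that $u=a^{3/2}\eta$ obeys
\be
\ddot u+\left[\frac{(\Delta_\IR-3/2)^2}{L_\IR^2}+\frac94P\right]u=0\,,\qquad u(0)=1\,,\quad\dot u(0)=0\,.
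\ee
Since $P\ge0$, the Sturm comparison theorem shows that the zeros of $u$ come no later than those of $\cos[(\Delta_\IR-\frac32)t/L_\IR]$. The condition $\Delta_\IR>\Delta_j$ says that this cosine has at least $j+1$ zeros in $(0,t_\IR)$. Thus $Z\ge j+1$ near the IR fixed point.

It follows that
\be
\sigma_j=\sup\{\sigma_0\in(0,\sigma_\IR):Z(\sigma_0)\le j\}
\ee
lies strictly between the two fixed points. Simple zeros persist under small changes of $\sigma_0$, so $Z(\sigma_j)\le j$. Choose $N_2\ge N_1$ beyond all nodes of the solution labelled by $\sigma_j$. We take $\xi(N_2)>0$, since the other sign is treated in the same way.

Solutions with $\sigma_0$ slightly larger than $\sigma_j$ have exactly $Z(\sigma_j)$ nodes before $N_2$, and they also have $\xi(N_2)>0$. They have at least $j+1$ nodes in total, and by (c) at most one of these comes after $N_2$. Therefore $Z(\sigma_j)=j$, and each of the nearby solutions has one late node, at which $\xi$ is decreasing. By (c), they have $\Pi_\infty<0$, so continuity gives $\Pi_\infty(\sigma_j)\le0$. A negative value is excluded by (b), since the solution labelled by $\sigma_j$ has $\xi>0$ for all $N\ge N_2$. Thus $\Pi_\infty(\sigma_j)=0$, and this solution is regular by (a). This proves (i).

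\paragraph{The wormhole}

For the Euclidean evolution we use $h=a^{-1}da/d\tau$ and $v=\frac13d\sigma/d\tau$. The equations are
\be
\label{euc}
E\equiv v^2-V=h^2+\rho\,,\qquad \frac{dv}{d\tau}=-3hv+\frac32V'\,,\qquad \frac{dh}{d\tau}=-3v^2+\frac32(\rho+P)\,,
\ee
and they imply $dE/d\tau=-6hv^2$. Suppose that $V$ is even and $0<\sigma_0<\sigma_\IR$. We will show that the solution is holographic if
\be
\label{wcond}
\rho_0\le2/L_\UV^2\qquad{\rm or}\qquad |V'|<|V|\ \ {\rm on}\ [0,\sigma_0]\,.
\ee
Since $\rho_0<1/L_\IR^2$, this implies part (ii).

For small $\tau>0$ we have $h>0$. As long as this remains true, $E\le\rho_0$ and so $V\ge V(\sigma_0)$. The scalar is then confined to $|\sigma|\le\sigma_0$, where $V\le-1/L_\UV^2$.

In the first case of (\ref{wcond}), we use $v^2\le h^2+\rho-1/L_\UV^2$ to obtain
\be
\frac{dh}{d\tau}\ge\frac32(\rho_0-\rho)-3h^2\,.
\ee
In the second case, choose $\lambda<\mu<1$ with $|V'|\le\lambda|V|$. Then $|v|<\mu h$ for small $\tau>0$. At a point where $|v|=\mu h>0$, the equations (\ref{euc}) give
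\be
\frac{d}{d\tau}(|v|-\mu h)\le\frac32\left[(\lambda-2\mu)(1-\mu^2)h^2+(\lambda-\mu)\rho\right]<0\,.
\ee
So the inequality persists, and $dh/d\tau\ge\frac32\rho-3h^2$.

In both cases, $dh/d\tau$ would be positive at a later zero of $h$, so there is no such zero. The scale factor also cannot stay bounded. If it did, $h^2=E-\rho$ would converge to zero while $dh/d\tau$ stayed above a positive constant. Thus $a\to\infty$, and $h^2$ tends to the limit of $E$, which is at least $1/L_\UV^2$.

Now $\int hv^2d\tau$ is finite, and the first two derivatives of $v$ are bounded. Hence $v\to0$ and $dv/d\tau\to0$, so $V'\to0$. The only critical point with $|\sigma|\le\sigma_0$ is the UV one. We conclude that $\sigma\to0$ and $h\to1/L_\UV$, as required.

\paragraph{The threshold}

For dust, it is useful to set $\chi=\xi/2$ and define\footnote{These variables, and the solvable potentials (\ref{Vk}) below, are well known; see \cite{deRitis,RS} and, for related recollapsing models, \cite{Cardenas,Gavrilov}. Here we use them as a comparison tool for general potentials.}
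\be
T=a^{3/2}\cosh\chi\,,\qquad X=a^{3/2}\sinh\chi\,.
\ee
From (\ref{eom}), these satisfy $\ddot T=-q_TT$ and $\ddot X=-q_XX$, where
\be
\label{TX}
q_T=\tfrac94(V'\tanh\chi-V)\,,\qquad q_X=\tfrac94(V'\coth\chi-V)\,.
\ee
Both coefficients are continuous functions of $\sigma$. For a regular solution they are bounded, and $T$ and $X$ both vanish at the big bang. At the turnaround, a time $t_*$ later, we have $\dot T=\dot X=0$.

Suppose that $\inf q_T>0$ and that the solution has $j$ nodes. Since $T$ has no zero after the big bang, Sturm comparison gives $t_*\le\pi/(2\sqrt{\inf q_T})$. Since $X$ has $j$ further zeros, it also gives $t_*\ge(j+\frac12)\pi/\sqrt{\sup q_X}$. A necessary condition for such a solution is therefore
\be
\label{nec}
\sup q_X\ge(2j+1)^2\inf q_T\,.
\ee

Now consider
\be
\label{small}
V=-1+\delta^2U(\sigma/\delta)\,,
\ee
where $U$ is even, $U(1)=0$, and $U'(z)=(z-1)g(z)$ for $z\ge0$. We choose $g$ to be smooth and compactly supported, zero at $z=0$, positive on $(0,1]$, and such that $0\le g\le g(1)=\frac29\Delta(\Delta-3)$. For small $\delta$, this is an RG flow potential with $\Delta_\IR=\Delta$. We have $U'(z)/(z-1)\le g(1)$ for all $z$. As $\delta\to0$, we find uniformly in $\sigma$ that
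\be
q_T\to\tfrac94\,,\qquad q_X\le(\Delta-\tfrac32)^2+o(1)\,.
\ee
If $\Delta<3j+3$, then (\ref{nec}) fails for $j$ and for all larger integers. This proves (iii).

The same family shows why higher order terms matter. As $\delta\to0$, the dimensions at both fixed points remain of order one, but $V'/V={\cal O}(\delta)$ everywhere. So operator dimensions alone do not imply (\ref{Vcond}). What they do imply is the existence of the cosmologies in Theorem 1.

\paragraph{Acceleration}

We next show that these cosmologies can accelerate without any tuning of the potential. We take dust and use units with $L_\IR=1$. For the potential
\be
\label{Vk}
V_k=k^2\sinh^2\chi-\cosh^2\chi\,,\qquad \Delta_\IR=\tfrac32(k+1)\,,
\ee
the coefficients (\ref{TX}) are the constants $q_T=\frac94$ and $q_X=\frac94k^2$. We define $\xi_1<0$ by $k\tanh(|\xi_1|/2)=\frac9{10}$, so that $V_k(\xi_1)<0$.

\medskip
\noindent{\bf Theorem 2.} {\it Let $V$ be an even RG flow potential with $\sigma_\IR>|\xi_1|$ and $6<\Delta_\IR\le\frac{13}2$, such that
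\begin{itemize}
\item $V=V_k$ for $\xi_1\le\xi\le10$,
\item $0<V'<\frac{11}{10}V$ for $\xi\ge10$,
\item the UV value satisfies $V(0)<\frac12V_k(\xi_1)$.
\end{itemize}
Then the one-node solution of Theorem 1 is holographic, and it has a period of accelerated expansion after its initial matter-dominated era. This remains true if $V$ is only sufficiently close to $V_k$ in $C^2$ on $\xi_1\le\xi\le10$.}
\medskip

The shape of the potential between the UV fixed point and $\xi_1$ is otherwise arbitrary.\footnote{In particular, we can make this region broad enough that $V\ge W'^2-W^2$ everywhere, with $W=\cosh(\sigma/2)/L_\UV$. This is the standard sufficient condition for positive energy of the UV vacuum \cite{Boucher,Townsend}.} The range of dimensions corresponds to $3<k\le\frac{10}3$.

{\it The solution is holographic.} Consider any time-symmetric solution with $\xi_1\le\xi<0$ at the turnaround. In terms of $x=\frac32|t|$, it has
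\be
\tanh\chi=\frac XT=-c\,\frac{\cos kx}{\cos x}\,,\qquad 0<kc\le\tfrac9{10}\,,
\ee
for as long as $V=V_k$. The second zero of $X$ is at $x_2=3\pi/2k<\pi/2$. Before the first zero, $-c\le\tanh\chi\le0$. Between the two zeros,
\be
|\cos kx|=\sin k(x_2-x)\le k\sin(x_2-x)\le k\cos x\,,
\ee
so $0\le\tanh\chi\le\frac9{10}$. The solution thus stays in the region where $V=V_k$ until it has had two nodes. The one-node solution must therefore have $\xi<\xi_1$ at the turnaround. Then $\rho_0<|V_k(\xi_1)|<2/L_\UV^2$, and (\ref{wcond}) applies.

In the contracting phase of this solution, $\Pi$ increases from zero until the node and then decreases to $\Pi_\infty=0$. Hence $\Pi$ never changes sign. In the expanding phase, the scalar rolls monotonically from some initial value $\xi_b>0$ to below $\xi_1$. We consider two cases.

{\it The case $\xi_b\le10$.} We now measure $x=\frac32t$ from the big bang and set $b=\tanh(\xi_b/2)$. Until the scalar reaches $\xi_1$, we have, up to a common normalization,
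\be
\label{exact}
T=\sin x\,,\qquad X=\frac bk\sin kx\,,\qquad a^3=Y(x)\equiv\sin^2x-\frac{b^2}{k^2}\sin^2kx\,.
\ee
The scalar reaches $\xi_1$ at some $x\in(\pi/k,2\pi/k)$. Write $s=x-3\pi/2k$ and $\alpha=\pi/2-3\pi/2k\le\pi/20$. On this interval,
\be
\sin^2kx=\cos^2ks\le\cos2s\le\frac{\cos^2(s-\alpha)}{\cos2\alpha}\le\frac{\sin^2x}{\cos(\pi/10)}\,.
\ee
Since $k|X|/T=\frac9{10}$ at $\xi_1$, we obtain $b^2\ge0.81\cos(\pi/10)>\frac34$.

Acceleration is equivalent to $YY_{xx}>\frac23Y_x^2$. We evaluate this at $x=\pi/4k$, which is before the node. With $\epsilon=\pi/2k\in[3\pi/20,\pi/6)$,
\begin{align}
\frac{YY_{xx}-\frac23Y_x^2}{\epsilon^2}&=2\cos\epsilon\left(\frac{1-\cos\epsilon}{2\epsilon^2}-\frac{2b^2}{\pi^2}\right)-\frac23\left(\frac{\sin\epsilon}{\epsilon}-\frac{2b^2}{\pi}\right)^2\nonumber\\
&\ge1.732\,(0.2443-0.2027\,b^2)-\tfrac23\,(0.9635-0.6366\,b^2)^2\,.
\end{align}
In the second line, we used that $\cos\epsilon$, $(1-\cos\epsilon)/\epsilon^2$ and $\sin\epsilon/\epsilon$ are decreasing. The last expression is concave in $b^2$. It exceeds $0.002$ at $b^2=\frac34$ and $0.0008$ at $b^2=1$, so it is positive in between.

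{\it The case $\xi_b>10$.} For $4\le\xi\le10$ we have $V_k'/V_k\le\sinh\xi/(\cosh\xi-\frac54)<\frac{11}{10}$, so the slope bound holds for all $\xi\ge4$. In this region we claim that $v^2\le\frac9{20}V$. This is true near the big bang. At a point of equality, $H\ge\sqrt{V+v^2}$ gives
\be
\frac{d}{dt}\ln\frac{v^2}{V}\le-6H+\frac{33}{10}\,\frac{V+v^2}{|v|}\le\Big(-6+\frac{11}{10}\sqrt{29}\Big)H<0\,,
\ee
which proves the claim.

Suppose that there is no acceleration while $\xi\ge4$. Then (\ref{acc}) gives $V\le5\rho$, so $r\equiv\rho_\phi/\rho\le\frac{29}4$. Using $v^2\le\frac9{29}\rho_\phi$, we also have
\be
\frac{d\ln r}{d\ln a}=3-\frac{6v^2}{\rho_\phi}>1\,,\qquad \Big|\frac{d\xi}{d\ln a}\Big|=\frac{3|v|}{H}\le\frac9{\sqrt{29}}\sqrt{\frac r{1+r}}\,.
\ee
The distance travelled in this region is thus at most
\be
\frac9{\sqrt{29}}\int_0^{29/4}\frac{dr}{\sqrt{r(1+r)}}=\frac{18}{\sqrt{29}}\arcsinh\frac{\sqrt{29}}2<6\,.
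\ee
This is a contradiction, since the scalar travels from $\xi_b>10$ to $\xi=4$.

{\it Perturbations of the potential.} Fix $k$ and change $V$ slightly in $C^2$, measuring $\chi$ from the displaced minimum. Theorem 1 still applies, the sign and slope conditions on $V'$ persist, and $q_T$, $q_X$ change by uniformly small amounts. The equations for $T$ and $X$ are linear. On the bounded ranges of $x$ used above, the functions $T$, $X/c$ and $X/b$ therefore change little in $C^2$, uniformly in $c$ and $b$, and so do the normalized ratios $X/cT$ and $X/bT$. The conclusions we needed were that the second node occurs before the scalar leaves the region, that $b^2>\frac34$, and that $YY_{xx}>\frac23Y_x^2$. Each holds with a nonzero margin, so each survives. This completes the proof.

\paragraph{Cosmological time scales}

We now turn to the converse. Here we allow any number of scalars, with a complete target space metric and any $C^2$ potential satisfying $V\ge-1/L_{\min}^2$. We let $v=|\dot\sigma|/3$ in this metric. The equations above for $H$, $\dot H$, $\dot\rho_\phi$, $\ddot a$ and $E$ are unchanged. Define
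\be
n=L_\UV^2/L_{\min}^2\,,
\ee
which equals $F_\UV/F_\IR$ when the lowest point of the potential is the IR fixed point.

\medskip
\noindent{\bf Theorem 3.} {\it In a holographic cosmology with nonconstant scalars, $n>1$, and the time from the big bang to the big crunch obeys
\be
\label{life}
\frac{\pi}{3}L_{\min}\le t_{\rm life}\le\frac{2\pi}3L_\UV\,.
\ee
At any time in the expanding phase, let $D=\int|d\sigma|$ be the length of the path that the scalars will follow up to the turnaround. Then
\be
\label{Dbounds}
\rho_\phi/\rho\le n\sinh^2D\,,\qquad D^2\le\pi HL_\UV\,.
\ee
If the universe is accelerating at this time, then
\be
\label{slope}
\frac1{\sqrt{\pi HL_\UV}}<\frac1V\,\frac{V-V(\sigma_0)}{D}<\frac3{\arcsinh(1/\sqrt{2n})}\,.
\ee}

To prove this, we note that in the wormhole $E$ decreases from $\rho_0$ to $1/L_\UV^2$, and that the decrease is strict for nonconstant scalars. Hence $1/L_{\min}^2\ge\rho_0>1/L_\UV^2$, and $n>1$.

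We return to the contracting phase. Integrating $dt=dN/h$ using (\ref{hlow}) shows that it lasts for at most $\pi/(3\sqrt{\rho_0})\le\pi L_\UV/3$. On the other hand, $\dot h\le3(v^2+\rho)\le3(h^2+1/L_{\min}^2)$, so $h$ takes at least $\pi L_{\min}/6$ to diverge. This gives (\ref{life}). Since $\dot h\ge3v^2$, the Cauchy--Schwarz inequality gives
\be
D^2\le9t\int_0^tv^2dt\le3th\le\pi hL_\UV\,.
\ee

For the remaining bound in (\ref{Dbounds}), let $\rho_1$ be the value of $\rho$ at the time $t_1$ of interest. On $[0,t_1]$, define
\be
R^2=\rho_\phi+1/L_{\min}^2\ge v^2\,,\qquad G^2=\rho_\phi+\rho_1\ge h^2\,.
\ee
Both are positive, since a nonconstant solution cannot start at rest at the global minimum. From $\dot\rho_\phi=6hv^2$ we get $\dot R/G\le3v$. Also, $G^2-R^2$ is constant. Defining $\tilde D=\int dR/G\le D$, we have $dR/d\tilde D=G$ and $dG/d\tilde D=R$. At $t_1$, where $G=h$, we conclude that
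\be
h^2\le(G_0\cosh D+R_0\sinh D)^2\le(G_0^2+\rho_0)\Big(\cosh^2D+\frac{R_0^2}{\rho_0}\sinh^2D\Big)\,.
\ee
The initial values are $G_0^2=\rho_1-\rho_0$ and $R_0^2=1/L_{\min}^2-\rho_0$. The right side is therefore at most $\rho_1(1+n\sinh^2D)$. Subtracting $\rho_1$ gives (\ref{Dbounds}).

Finally, acceleration requires $V>2v^2+\rho/2$. This implies $\rho_\phi/\rho>\frac12$ and
\be
V<V-V(\sigma_0)=V+\rho_0\le H^2<3V\,.
\ee
Combining these with (\ref{Dbounds}) gives (\ref{slope}).

The first inequality in (\ref{Dbounds}) is a dark energy analogue of the Lyth bound \cite{Lyth}: for $n$ of order one, acceleration requires a path of Planckian length. Equation (\ref{slope}) is a two-sided form of (\ref{Vcond}) for the mean slope along this path. Both sides are of order one when $n$ and $HL_\UV$ are, and no assumption about operator dimensions is needed.\footnote{For an oscillating scalar, $D$ can be much larger than the net displacement and the mean slope much smaller than the local one. For monotonic solutions, such as those of Theorem 2, $D$ is the displacement and $V'$ attains the mean slope somewhere along the path.} The bounds (\ref{life}) make precise the expectation \cite{PRL} that the AdS scale sets the age of the universe.

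\paragraph{Summary}

The analogy of \cite{VR} between time-dependent scalars and RG flows can be replaced by implications in both directions. An RG flow whose IR dimension exceeds a sharp threshold, equal to $6$ for dust, gives cosmologies with a standard big bang and a scalar that thaws within the lifetime of the universe. A further solution is guaranteed each time the dimension increases by $3$. For an open set of potentials, one of these cosmologies has a matter era, an accelerating phase and an AdS wormhole continuation. In the other direction, a holographic cosmology can have time-dependent scalars only if the potential drops below its UV value. The AdS scales then bound its lifetime and, if it accelerates, the mean slope of its potential.

\paragraph{Relevance to realistic models}

These results concern classical backgrounds. We have not constructed a microscopic dual for the wormholes, and we have not shown that a specific CFT realizes the potentials of Theorem 2. Theorems 1 and 2 apply to a single scalar or to a consistent truncation to one, and we have made no comparison with data.

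We also do not claim that a typical value of $\sigma_0$ gives a regular big bang. Regularity is one condition on one parameter. Theorem 1 shows that this condition can be met by choosing the state, with no adjustment of the potential. Whether the Euclidean path integral prefers these states is a question that we leave open.

\end{document}
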